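\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title[Large deviations by quadratic penalization]{Large deviations for hyperbolic rational maps by quadratic penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Comman's theorem: for a hyperbolic rational map, a net of probability measures on the space of probability measures on the Julia set satisfies a strong form of the large deviation principle as soon as its logarithmic Laplace transforms converge to the translated pressure. The proof maximizes the entropy minus a finite sum of squares. This single computation provides the test functions for the upper bounds and the equilibrium states for the lower bounds. No duality theorem, approximation theorem or large deviation theorem is quoted, and the argument extends to general dynamical systems. We also show by an example that the assertion of the theorem about convex open sets has to be read for traces of convex open sets of signed measures.
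\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper has one main purpose, which is to prove the main theorem of \cite{Com09} by elementary means. We first recall that theorem and the proofs available so far.

\subsection{The case of rational maps}

Consider a hyperbolic rational map $T$ of degree at least two, with Julia set $J$, pressure $P$ and entropy map $h$. Fix a continuous function $f$ on $J$. Let $(\nu_\alpha)$ be a net of probability measures on the space $\cM(J)$ of probability measures on $J$, and let $t_\alpha\downarrow 0$ denote a net of positive numbers tending to zero. Suppose that
\begin{equation}\label{intro-eq}
\lim t_\alpha\log\int e^{\mu(g)/t_\alpha}\,\nu_\alpha(d\mu)=P(f+g)-P(f)
\end{equation}
for a dense set of continuous functions $g$. Theorem 3.3 of \cite{Com09} says that $(\nu_\alpha)$ then satisfies a large deviation principle, with rate function equal to $P(f)-\mu(f)-h(\mu)$ on invariant measures and to $+\infty$ elsewhere. It adds that on convex open sets the bounds become limits, which can be computed from the equilibrium states of H\"older functions alone. The full statement is Theorem \ref{LDP} below.

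We know of two proofs, and both begin by identifying the rate function through the duality theorem for Legendre--Fenchel transforms.

The proof in \cite{Com09} continues with the abstract upper bound \cite[Theorem 4.5.3]{DZ} and Baldi's theorem on exposed points \cite{Bal}. The hypothesis of the latter is checked by quoting Lopes \cite[Theorem 8]{Lop}: every invariant measure is a limit, weakly$^*$ and in entropy, of equilibrium states of H\"older functions.

The other proof goes back to Kifer \cite{Kif}, and is given in a short form by Comman and Rivera-Letelier \cite[Theorem C]{CRL}. It turns uniqueness of equilibrium states into Gateaux differentiability of the pressure, and then quotes an infinite dimensional G\"artner--Ellis theorem \cite[Corollary 4.6.14]{DZ}. As it stands it requires $f$ to have a unique equilibrium state, and it does not give the assertion about H\"older equilibrium states. The approximation needed for that assertion was later derived from uniqueness in \cite{Com15}, by means of finite dimensional Legendre--Fenchel transforms, the Br{\o}ndsted--Rockafellar theorem and an iterated limit.

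Our proof uses none of these tools. From the dynamics it takes only the textbook facts (F1)--(F3) of \S\ref{prelim}, on which both earlier proofs also rely. Given \emph{any} $\mu\in\cM(J)$ and a dense sequence $(u_j)$ of H\"older functions, we choose an invariant measure $\mu_n$ maximizing
\[
\sigma\longmapsto h(\sigma)-n\sum_{j\le n}\bigl(\sigma(u_j)-\mu(u_j)\bigr)^2 .
\]
Expanding the squares shows that $\mu_n$ is the equilibrium state of an explicit linear combination $k_n$ of $u_1,\dots,u_n$ (Lemma \ref{key}). Markov's inequality applied to the functions $k_n-f$ gives the upper bounds, and tilting by the same functions gives the lower bounds.

The ingredients have a history. The quadratic penalty is Moreau's proximal construction \cite{Mor}, and it appears in statistical mechanics as the Gaussian ensemble \cite{CETT}. That maximizers of nonlinear functionals of this kind are ordinary equilibrium states is a theme of Buzzi, Kloeckner and Leplaideur \cite{BKL}. The two conclusions of Lemma \ref{key} are known: the first is a form of the duality between entropy and pressure, and the second is the theorem of Lopes, for which \cite{Com15} is the work closest to ours. Markov's inequality and tilting are the classical arguments of Chernoff and Cram\'er, which also underlie the abstract theorems above. Our contribution is to draw both conclusions from one maximization, after which the whole theorem has a direct proof.

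\subsection{Generalization}

The argument applies to any dynamical system with finite upper semi-continuous entropy. It yields the general theorem \cite[Theorem 5.2]{Com09}, as well as \cite[Theorem C]{CRL} and \cite[Theorem 1]{Com15}; see Theorem \ref{general}.

\subsection{A remark on convex sets}\label{convex-remark}

The words ``convex open set $G\subset\cM(J)$'' in \cite{Com09} have two possible meanings. The set $G$ may be the trace on $\cM(J)$ of a convex open set of signed measures, or it may be merely convex and relatively open. The argument given there uses a property of convex open subsets of a topological vector space, and so covers the first meaning. We prove the assertion with that meaning. With the second meaning it is false, as Proposition \ref{counter} shows. The same reading is needed in \cite[Theorems B and C]{CRL}. Apart from making this point explicit, our statement contains every assertion of \cite[Theorem 3.3]{Com09}.

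\subsection{Organization}

Notation and the quoted facts are collected in \S\ref{prelim}. The complete proof is in \S\ref{main}. The example on convex sets is in \S\ref{examples}, and general systems are treated in \S\ref{generalization}; the proof does not depend on these two sections.

\section{Preliminaries}\label{prelim}

Let $C(J)$ be the space of real continuous functions on $J$, with the supremum norm. Let $\widetilde{\cM}(J)\supset\cM(J)\supset\cM(J,T)$ be the sets of signed, probability and $T$-invariant probability Borel measures on $J$, with the weak$^*$ topology. The last two are nonempty, convex, compact and metrizable. For $g\in C(J)$ we write $\widehat g(\mu)=\mu(g)$. We put $h(\mu)=h_\mu(T)$ if $\mu\in\cM(J,T)$, and $h(\mu)=-\infty$ for all other $\mu\in\cM(J)$.

We use three classical facts; see \cite[Chapters 6 and 7]{Rue} or \cite{PU}.
\begin{itemize}
\item[(F1)] On $\cM(J,T)$ the map $h$ is bounded, affine and upper semi-continuous.
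\item[(F2)] For $k\in C(J)$ we have $P(k)=\max\{h(\mu)+\mu(k):\mu\in\cM(J,T)\}$. The maximizers are the \emph{equilibrium states} of $k$, and they form the set $\cM_k(J,T)$.
\item[(F3)] A H\"older function has only one equilibrium state.
\end{itemize}
Let $\cE'$ be the set of equilibrium states of H\"older functions. For $f,g\in C(J)$ and $\mu\in\cM(J)$ put
\[
I^f(\mu)=P(f)-\mu(f)-h(\mu),\qquad Q_f(g)=P(f+g)-P(f).
\]
By (F1) and (F2), the function $I^f:\cM(J)\to[0,+\infty]$ is lower semi-continuous, and its zero set is $\cM_f(J,T)$.

Throughout, $(\nu_\alpha)$ is a net of Borel probability measures on $\cM(J)$, and $(t_\alpha)$ is a net of positive numbers tending to $0$. We put
\[
L_\alpha(g)=t_\alpha\log\nu_\alpha(e^{\widehat g/t_\alpha}).
\]
The \emph{large deviation principle} with powers $(t_\alpha)$ and rate function $I^f$ consists of the bounds
\[
\limsup t_\alpha\log\nu_\alpha(F)\le-\inf_F I^f,\qquad
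\liminf t_\alpha\log\nu_\alpha(G)\ge-\inf_G I^f,
\]
for all closed $F$ and all open $G$ in $\cM(J)$.

\section{Hyperbolic rational maps and quadratic penalization}\label{main}

\begin{lemma}\label{key}
For every $\mu\in\cM(J)$ there are H\"older functions $k_n$, with equilibrium states $\mu_n$, such that
\begin{itemize}
\item[(i)] $P(k_n)-\mu(k_n)\to h(\mu)$;
\item[(ii)] if $\mu$ is invariant, then $\mu_n\to\mu$ and $h(\mu_n)\to h(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a sequence $(u_j)_{j\ge1}$ of Lipschitz functions which is dense in $C(J)$, and put
\[
q_n(\sigma)=n\sum_{j\le n}\bigl(\sigma(u_j)-\mu(u_j)\bigr)^2 .
\]
By (F1), $h-q_n$ attains its maximum over $\cM(J,T)$ at some $\mu_n$. Define
\[
k_n=2n\sum_{j\le n}\bigl(\mu(u_j)-\mu_n(u_j)\bigr)u_j .
\]
Let $\sigma\in\cM(J,T)$ and $0<s<1$. Since $h$ is affine, expanding the squares gives
\[
\begin{split}
0&\ge (h-q_n)\bigl((1-s)\mu_n+s\sigma\bigr)-(h-q_n)(\mu_n)\\
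&=s\bigl[h(\sigma)+\sigma(k_n)-h(\mu_n)-\mu_n(k_n)\bigr]-s^2n\sum_{j\le n}\bigl(\sigma(u_j)-\mu_n(u_j)\bigr)^2 .
\end{split}
\]
Dividing by $s$ and letting $s\to0$, we see that the square bracket is at most $0$. So $\mu_n$ is an equilibrium state of $k_n$, and
\begin{equation}\label{identity}
P(k_n)-\mu(k_n)=h(\mu_n)+\mu_n(k_n)-\mu(k_n)=h(\mu_n)-2q_n(\mu_n).
\end{equation}
Along any subsequence on which $q_n(\mu_n)$ is bounded, we have $\mu_n(u_j)\to\mu(u_j)$ for each $j$, and therefore $\mu_n\to\mu$.

If $\mu$ is not invariant, there is no such subsequence, because $\cM(J,T)$ is closed. Then $q_n(\mu_n)\to+\infty$, and \eqref{identity} gives (i).

If $\mu$ is invariant, it competes in the maximization, and $q_n(\mu)=0$. Hence
\[
0\le q_n(\mu_n)\le h(\mu_n)-h(\mu).
\]
The right side is bounded, so $\mu_n\to\mu$. Upper semi-continuity of $h$ now forces $h(\mu_n)\to h(\mu)$ and $q_n(\mu_n)\to0$. This is (ii), and (i) follows from \eqref{identity}.
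\end{proof}

\begin{theorem}[Comman]\label{LDP}
Let $f\in C(J)$, and suppose that $\lim L_\alpha(g)=Q_f(g)$ for every $g$ in a dense subset of $C(J)$.
\begin{itemize}
\item[a)] The large deviation principle holds for $(\nu_\alpha)$, with powers $(t_\alpha)$ and rate function $I^f$. Every open set $G\subset\cM(J)$ satisfies
\begin{equation}\label{holder-inf}
\inf_G I^f=\inf_{G\cap\cE'}I^f.
\end{equation}
If $G=W\cap\cM(J)$ with $W$ convex and open in $\widetilde{\cM}(J)$, and if $G$ contains an invariant measure, then
\begin{equation}\label{limits}
\lim t_\alpha\log\nu_\alpha(G)=\lim t_\alpha\log\nu_\alpha(\overline G)=-\inf_{\overline G}I^f=-\inf_{G\cap\cE'}I^f .
\end{equation}
For every $\mu\in\cM(J,T)$ and every basis $\cG_\mu$ of open neighbourhoods of $\mu$,
\begin{equation}\label{entropy}
h_\mu(T)=P(f)-\mu(f)+\inf_{G\in\cG_\mu}\liminf t_\alpha\log\nu_\alpha(G).
\end{equation}
The same formula holds with upper limits, and with limits if the members of $\cG_\mu$ are convex sets as in \eqref{limits}.
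\item[b)] Every limit point of $(\nu_\alpha)$ is supported by $\cM_f(J,T)$. If $\cM_f(J,T)=\{\mu_f\}$, then $\nu_\alpha\to\delta_{\mu_f}$.
\end{itemize}
\end{theorem}

\begin{proof}
The maps $L_\alpha$ and $Q_f$ are $1$-Lipschitz on $C(J)$, so $L_\alpha(g)\to Q_f(g)$ for all $g\in C(J)$.

\smallskip
\emph{Step 1: upper bounds.} Let $F$ be closed, and let $c<\inf_F I^f$ be real. The sets
\[
U_g=\{\sigma\in\cM(J):\sigma(g)-Q_f(g)>c\},\qquad g\in C(J),
\]
are open. They cover $F$, since for $\mu\in F$ Lemma \ref{key}\,(i) gives
\[
\mu(k_n-f)-Q_f(k_n-f)=P(f)-\mu(f)-\bigl(P(k_n)-\mu(k_n)\bigr)\longrightarrow I^f(\mu)>c.
\]
By Markov's inequality,
\[
t_\alpha\log\nu_\alpha(U_g)\le L_\alpha(g)-Q_f(g)-c\longrightarrow-c.
\]
Finitely many $U_g$ cover the compact set $F$, so $\limsup t_\alpha\log\nu_\alpha(F)\le-c$. Let $c$ increase to $\inf_F I^f$.

\smallskip
\emph{Step 2: part} b). Let $U$ be an open set containing $\cM_f(J,T)$. On the compact complement of $U$ the function $I^f$ is positive and lower semi-continuous, so its infimum there is positive. By Step 1,
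\begin{equation}\label{concentration}
\nu_\alpha(U)\to1.
\end{equation}
Thus a limit point of $(\nu_\alpha)$ gives mass $1$ to every closed neighbourhood of the closed set $\cM_f(J,T)$, and is supported by that set. If the set is $\{\mu_f\}$, then \eqref{concentration} says that $\nu_\alpha\to\delta_{\mu_f}$.

\smallskip
\emph{Step 3: lower bounds.} Let $G$ be open. By Lemma \ref{key}\,(ii), each invariant $\mu\in G$ is a limit of measures $\mu_n\in\cE'$ with $I^f(\mu_n)\to I^f(\mu)$. As $I^f=+\infty$ at the other points of $G$, this proves \eqref{holder-inf}. It therefore suffices to show that $\liminf t_\alpha\log\nu_\alpha(G)\ge-I^f(\mu)$ when $\mu\in G$ is the equilibrium state of a H\"older function $k$.

Put $g=k-f$, and consider the probability measures
\[
\nu'_\alpha=e^{(\widehat g-L_\alpha(g))/t_\alpha}\,\nu_\alpha .
\]
For every $u\in C(J)$,
\[
t_\alpha\log\nu'_\alpha(e^{\widehat u/t_\alpha})=L_\alpha(g+u)-L_\alpha(g)\longrightarrow Q_k(u).
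\]
So Steps 1 and 2 apply to $(\nu'_\alpha)$, with $k$ in place of $f$. Let $\varepsilon>0$ and $U=\{\sigma\in G:\sigma(g)<\mu(g)+\varepsilon\}$. By (F3) we have $\cM_k(J,T)=\{\mu\}\subset U$, so $\nu'_\alpha(U)\to1$ by \eqref{concentration}. Since
\[
\nu_\alpha(G)\ge e^{(L_\alpha(g)-\mu(g)-\varepsilon)/t_\alpha}\,\nu'_\alpha(U)
\]
and $P(k)=h(\mu)+\mu(k)$, we obtain
\[
\liminf t_\alpha\log\nu_\alpha(G)\ge Q_f(g)-\mu(g)-\varepsilon=-I^f(\mu)-\varepsilon .
\]
Letting $\varepsilon\to0$ completes the proof of the large deviation principle.

\smallskip
\emph{Step 4: formulas \eqref{limits} and \eqref{entropy}.} Let $G=W\cap\cM(J)$ be as in the statement. Take invariant measures $\mu'\in G$ and $\mu\in\overline G$, and let $0<s<1$. For $\sigma\in G$ close enough to $\mu$, the signed measure $\sigma'=\mu'+\frac{1-s}{s}(\mu-\sigma)$ belongs to $W$. Hence
\begin{equation}\label{segment}
(1-s)\mu+s\mu'=(1-s)\sigma+s\sigma'\in W\cap\cM(J)=G.
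\end{equation}
As $I^f$ is finite and affine on $\cM(J,T)$, letting $s\to0$ gives $\inf_G I^f\le I^f(\mu)$. Thus $\inf_G I^f=\inf_{\overline G}I^f$, and \eqref{limits} follows from the two bounds and \eqref{holder-inf}.

Finally, let $\mu\in\cM(J,T)$. Step 3 gives $\liminf t_\alpha\log\nu_\alpha(G)\ge-I^f(\mu)$ for every $G\in\cG_\mu$. For any $c<I^f(\mu)$, Step 1 with $F=\{\mu\}$ gives a set $U_g\ni\mu$. Some $G\in\cG_\mu$ lies in $U_g$, and then $\limsup t_\alpha\log\nu_\alpha(G)\le-c$. This proves \eqref{entropy} with lower and with upper limits. For convex sets as in \eqref{limits}, these are limits.
\end{proof}

\begin{remark}
For \eqref{limits} we only needed that $(1-s)\mu+s\mu'\in G$, as in \eqref{segment}. This is also true when $G=\{\Phi<c\}$ with $\Phi$ convex and continuous on $\cM(J)$. So \eqref{limits} holds for such sets too, provided they contain an invariant measure. Open balls for the Kantorovich distance are an example.
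\end{remark}

\section{Examples}\label{examples}

\subsection{Periodic points}\label{periodic}

Write $S_nk=k+k\circ T+\dots+k\circ T^{n-1}$ and $J_n=\{y\in J:T^ny=y\}$. For H\"older $k$ it is classical that $\frac1n\log\sum_{y\in J_n}e^{S_nk(y)}\to P(k)$; see \cite{Rue} and \cite[\S4.2]{Com09}. Hence the measures
\[
\nu_n=\frac1{\operatorname{Card}J_n}\sum_{y\in J_n}\delta_{\frac1n(\delta_y+\dots+\delta_{T^{n-1}y})}
\]
satisfy the hypothesis of Theorem \ref{LDP}, with $f=0$ and $t_n=1/n$. Each $\nu_n$ is supported by $\cM(J,T)$.

\subsection{A convex set which is only relatively open}

We now justify the claim made in \S\ref{convex-remark}.

\begin{proposition}\label{counter}
There is a convex, relatively open set $G\subset\cM(J)$, containing an invariant measure, such that the sequence of \S\ref{periodic} satisfies
\[
\limsup\tfrac1n\log\nu_n(G)<0=\lim\tfrac1n\log\nu_n(\overline G).
\]
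For another sequence satisfying the same hypothesis, the exponential rate of $G$ does not exist.
\end{proposition}

\begin{proof}
The map $T$ has a fixed point $p\in J$, and the iterated preimages of $p$ are dense in $J$ \cite[\S\S4, 12]{Mil}. The equilibrium state $\mu_0$ of the zero function is ergodic with positive entropy, so $\mu_0(\{p\})=0$. Choose a continuous $v:J\to[0,1]$ with $v(p)=1$ and $\mu_0(v)<1/4$, and put
\[
O=\Bigl\{x\in J:\sup_{n\ge1}\tfrac1nS_nv(x)>\tfrac12\Bigr\},\qquad
G=\bigl\{\sigma\in\cM(J):\sigma(O)>\tfrac12\bigr\}.
\]
The set $O$ is open, so $\sigma\mapsto\sigma(O)$ is affine and lower semi-continuous. Thus $G$ is convex and relatively open, and it contains $\delta_p$. The set $O$ contains every iterated preimage of $p$, so it is dense in $J$. Therefore $\overline G=\cM(J)$ and $\nu_n(\overline G)=1$.

For invariant $\sigma$, the maximal ergodic inequality \cite[\S1.6]{Wal} gives $\frac12\sigma(O)\le\sigma(v)$. So $G\cap\cM(J,T)$ lies in the closed set $F=\{\sigma:\sigma(v)\ge1/4\}$, which does not contain $\mu_0$. As $\nu_n$ is supported by $\cM(J,T)$, Step 1 gives
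\[
\limsup\tfrac1n\log\nu_n(G)\le\limsup\tfrac1n\log\nu_n(F)\le-\inf_F I^0<0 .
\]

For the last assertion, fix a metric on $\cM(J)$. For even $n$, move each atom of $\nu_n$ by less than $1/n$ to a point of the dense set $G$. The hypothesis persists, because each $\widehat g$ is uniformly continuous. The new measures give $G$ mass $1$ for even $n$, and exponentially small mass for odd $n$.
\end{proof}

\section{Generalization}\label{generalization}

Let $\mathbb Z^l$ or $\mathbb Z^l_+$ act continuously on a nonempty compact metrizable space $\Omega$, and suppose that the entropy map is finite and upper semi-continuous. Then (F1) and (F2) hold \cite[Chapter 6]{Rue}, although (F3) may fail. We keep our notation, with $\Omega$ in place of $J$.

Call a set $\cE$ of invariant measures \emph{approximating} if each of its elements is the unique equilibrium state of some continuous function, and each invariant measure is a limit of elements of $\cE$, weakly$^*$ and in entropy. The existence of such a set is Property 5.1 of \cite{Com09}.

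\begin{theorem}\label{general}
Let $f\in C(\Omega)$.
\begin{itemize}
\item[a)] If $\limsup L_\alpha(g)\le Q_f(g)$ for a dense set of $g$, then the upper bounds with rate function $I^f$ hold, and so does Theorem \ref{LDP}\,b).
\item[b)] If $\lim L_\alpha(g)=Q_f(g)$ for a dense set of $g$, and if $\cE$ is approximating, then all the conclusions of Theorem \ref{LDP} hold, with $\cE$ in place of $\cE'$.
\item[c)] Let $f_0\in C(\Omega)$, and let $V$ be a dense vector subspace of $C(\Omega)$. If every element of $f_0+V$ has a unique equilibrium state, then these states form an approximating set.
\end{itemize}
\end{theorem}

\begin{proof}
The proof of Lemma \ref{key} uses only (F1) and (F2). It works for any dense sequence $(u_j)$ in $C(\Omega)$, and gives functions $k_n$ in the span of the $u_j$.

a) The inequality extends to all $g$ by the Lipschitz property. Steps 1 and 2 use only this inequality and Lemma \ref{key}\,(i).

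b) In Step 3, the definition of an approximating set replaces Lemma \ref{key}\,(ii) and (F3). Step 4 is unchanged.

c) Let $\mu$ be invariant. Take the $u_j$ in $V$, and run the proof of Lemma \ref{key} with $h+\widehat{f_0}$ in place of $h$; this function also satisfies (F1). Then $\mu_n$ is the equilibrium state of $f_0+k_n\in f_0+V$. Moreover $\mu_n\to\mu$ and $h(\mu_n)+\mu_n(f_0)\to h(\mu)+\mu(f_0)$, whence $h(\mu_n)\to h(\mu)$.
\end{proof}

\begin{remark}
Parts a) and b) are \cite[Theorem 5.2]{Com09}, and part c) is \cite[Theorem 1]{Com15}. Together, b) and c) give \cite[Theorem C]{CRL} without any uniqueness assumption on $f$. For the multidimensional full shift, the application in \cite{Com09} takes its approximating set from Gurevich and Tempelman \cite{GT}; we do not reprove their theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bal}
P. Baldi. Large deviations and stochastic homogenization. \textit{Ann. Mat. Pura Appl.} 151 (1988), 161--177.

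\bibitem{BKL}
J. Buzzi, B. Kloeckner, R. Leplaideur. Nonlinear thermodynamical formalism. arXiv:2002.00576.

\bibitem{Com09}
H. Comman. Strengthened large deviations for rational maps and full shifts, with unified proof. \textit{Nonlinearity} 22 (2009); arXiv:0808.0327 (whose numbering we follow).

\bibitem{Com15}
H. Comman. Entropy approximation versus uniqueness of equilibrium for a dense affine space of continuous functions. arXiv:1512.00938.

\bibitem{CRL}
H. Comman, J. Rivera-Letelier. Large deviation principles for non-uniformly hyperbolic rational maps. \textit{Ergodic Theory Dynam. Systems} 31 (2011); arXiv:0812.4761.

\bibitem{CETT}
M. Costeniuc, R. S. Ellis, H. Touchette, B. Turkington. The generalized canonical ensemble and its universal equivalence with the microcanonical ensemble. \textit{J. Stat. Phys.} 119 (2005); arXiv:cond-mat/0408681.

\bibitem{DZ}
A. Dembo, O. Zeitouni. \textit{Large deviations techniques and applications}, second edition. Springer, New York, 1998.

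\bibitem{GT}
B. M. Gurevich, A. A. Tempelman. Markov approximation of homogeneous lattice random fields. \textit{Probab. Theory Related Fields} 131 (2005), 519--527.

\bibitem{Kif}
Y. Kifer. Large deviations in dynamical systems and stochastic processes. \textit{Trans. Amer. Math. Soc.} 321 (1990), 505--524.

\bibitem{Lop}
A. O. Lopes. Entropy and large deviation. \textit{Nonlinearity} 3 (1990), 527--546.

\bibitem{Mil}
J. Milnor. \textit{Dynamics in one complex variable}, third edition. Princeton University Press, 2006.

\bibitem{Mor}
J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \textit{Bull. Soc. Math. France} 93 (1965), 273--299.

\bibitem{PU}
F. Przytycki, M. Urba\'nski. \textit{Conformal fractals: ergodic theory methods}. Cambridge University Press, 2010.

\bibitem{Rue}
D. Ruelle. \textit{Thermodynamic formalism}. Addison-Wesley, Reading, MA, 1978.

\bibitem{Wal}
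P. Walters. \textit{An introduction to ergodic theory}. Springer, New York, 1982.

\end{thebibliography}
\end{document}
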